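\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gq}{G(\F_q)}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Restriction in second cohomology]{Restriction in Second Cohomology for Finite Chevalley Groups in All Characteristics}
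\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G10, 20C33; Secondary 20G05, 20J06.}

\begin{document}

\begin{abstract}
Let $G$ be a split simple simply connected group of rank at least two in characteristic $p$, and let $\lambda$ be a dominant weight lying below a fundamental weight. For every $q=p^r\ge 4$, with $p=2,3$ allowed, we prove that $\opH^2(G,L(\lambda))\to\opH^2(\Gq,L(\lambda))$ is injective with cokernel of dimension at most one, and we determine exactly when the cokernel is nonzero. Apart from two small groups, the answer does not depend on $r$. This fails for $q=3$, where we find one more exception in every large rank of types $B$, $C$ and $D$. For $p\ge5$ we also compute $\opH^2(\Gq,M)$ from rational cohomology for all modules $M$ whose weights obey a bound linear in $q$, and we show that the bound is optimal.
\end{abstract}

\maketitle

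\section{Introduction}

\subsection{}
Let $G$ be a simple, simply connected algebraic group, split over $\F_p$. We work over an algebraically closed field $k$ of characteristic $p$, and put $q=p^r$. By a theorem of Cline, Parshall, Scott and van der Kallen \cite{CPSvdK}, the cohomology of $\Gq$ with coefficients in a rational module $M$ agrees in a given degree with the rational cohomology of a Frobenius twist of $M$, once $q$ is large. Bendel, Nakano and Pillen \cite{BNP3} made the necessary bounds independent of the root system. Parshall, Scott and Stewart \cite{PSS} proved a version that is uniform over all simple modules when $r$ is large in terms of the root system. These theorems involve a twist or a shift of $M$, and they do not decide when the map
\begin{equation}\label{eq:res}
\res\colon \opH^2(G,M)\longrightarrow \opH^2(\Gq,M)
\end{equation}
itself is bijective.

The University of Georgia VIGRE Algebra Group \cite[Theorem 1.2.3]{UGA} proved bijectivity for $M=L(\lambda)$ when $\lambda$ lies below a fundamental weight and $p>3$. They require $p>5$ in types $E_8$ and $G_2$. They require $q>5$ in types $E_7$ and $F_4$, and in type $C_n$ for $\lambda$ in the root lattice. The group $SL_3(5)$ and the dominant roots are set aside, and are treated in \cite[Theorem 1.2.5]{UGA} under further hypotheses. They ask in \cite[\S5.5]{UGA} for the sharp conditions on $p$ and $q$. Earlier, Bell \cite{Bell} had handled exterior powers for the special linear groups, Avrunin \cite{Avr} had obtained bounds for minimal weights, and Kleshchev \cite{Kle} had studied modules with one-dimensional weight spaces.

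Here we determine the kernel and cokernel of \eqref{eq:res} for these modules for every $q\ge4$. As in \cite{UGA}, we start from the filtration of $\ind_{\Gq}^Gk$ found in \cite{BNP2} and examine weights in the cohomology of $U_r$. The proof in \cite{UGA} rests on a semisimplicity property of $\opH^1(U_r,L(\lambda))$, which we do not use. Instead we combine two conditions on a section of the filtration that contributes cohomology. One is an inequality, which bounds the section in terms of $\lambda$. The other is a congruence modulo $q$, obtained from the rank one reduction used by Andersen \cite{And}. Very few sections satisfy both.

\subsection{Conventions, Main Results, and Outline}
We follow the notation of \cite{Jan} and Bourbaki's numbering and coordinates. The rank of $G$ is $n$, the Borel subgroup $B=TU$ belongs to the negative roots, and $X=X(T)$. The highest root is $\ta$ and the highest short root is $\alpha_0$. We write $[\lambda]_i$ for the coefficient of $\alpha_i$ in $\lambda$, and call these numbers the \emph{coefficients} of $\lambda$. In classical types, $\lambda_i$ is the $\ve_i$-\emph{coordinate}. As in \cite{BNP3}, set $b(\lambda)=(\lambda,\ta^\vee)$, and let $b(M)$ be the largest value of $b$ on the weights of $M$. A positive root other than $\ta$ has $b\le1$. A nonzero dominant weight has $b\ge1$, and is fundamental if $b=1$.

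Let $\Lambda$ be the set of dominant weights $\lambda$ with $\lambda\le\om_j$ for some $j$. Adapting a term of van der Kallen \cite{vdK}, we call a dominant weight $\tau$ \emph{degenerate} if $p\tau$ is a sum of two linearly independent roots. This forces $pb(\tau)\le3$, and inspection gives Table~\ref{tab}.

\begin{table}[htbp]
\begin{tabular}{lll@{\qquad\qquad}lll}
\hline
$p$ & Type & Weights & $p$ & Type & Weights\\
\hline
2 & $A_3$ & $\om_2$ & 2 & $D_4$ & $\om_1,\om_3,\om_4$\\
2 & $B_3,B_4$ & $\om_1,\om_n$ & 2 & $F_4$ & $\om_4$\\
2 & $B_n,D_n$ $(n\ge5)$ & $\om_1$ & 2, 3 & $G_2$ & $\om_1$\\
2 & $C_n$ $(n\ge2)$ & $\om_1,\om_2$ & 3 & $A_2$ & $\om_1,\om_2$\\
\hline\\
\end{tabular}
\caption{The degenerate weights. Type $B_2$ is counted as $C_2$.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
Let $n\ge2$, $q\ge4$ and $\lambda\in\Lambda$. Then
\[
\res\colon\opH^2(G,L(\lambda))\to\opH^2(\Gq,L(\lambda))
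\]
is injective. Its cokernel is one-dimensional in the following cases, and is zero in all others:
\begin{enumerate}
\item[(a)] $\lambda=\ta$;
\item[(b)] $\lambda$ is degenerate;
\item[(c)] $\Phi=C_n$, $p=2$, and $\Ext^1_G(L(\om_1),L(\lambda))\ne0$;
\item[(d)] $\Gq=SL_3(5)$, or $\Gq=G_2(4)$ and $\lambda=0$.
\end{enumerate}
\end{theorem}

Type $A$ is due to Bell \cite{Bell}. The classes in (a) come from the extension of $G$ given by Witt vectors of length two, which has been studied by many authors; see \cite{McN,Vas}. Those in (b) come mostly from van der Kallen's central extensions of Lie algebras \cite{vdK}. The condition in (c) can be read off from the submodule lattices described by Adamovich \cite{Ada}.

Outside (d), the theorem shows that $\dim\opH^2(\Gq,L(\lambda))$ has reached its generic value as soon as $q\ge4$. One might hope that for smaller $q$ only finitely many groups have to be added to (d). This is false.

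\begin{theorem}\label{thm:three}
Let $q=3$, let $\Phi$ be $B_n$, $C_n$ or $D_n$ with $n\ge7$, and let $\lambda\in\Lambda$. Then \eqref{eq:res} is injective for $M=L(\lambda)$. Its cokernel is one-dimensional if $\lambda=\ta$ or $\lambda=\om_4$, and is zero otherwise.
\end{theorem}

For large $n$, the class with coefficients in the fourth exterior power is also visible in the stable calculations of Djament and Vespa \cite{DV}. We do not treat $q=2$, nor the remaining groups over $\F_3$.

Our last result applies to all modules in a range of weights that grows with $q$. Put $\g=\operatorname{Lie}G$, and set $c(q)=p-5$ if $r=1$ and $c(q)=q-3q/p$ if $r\ge2$.

\begin{theorem}\label{thm:general}
Let $p\ge5$, and let $M$ be a finite-dimensional rational $G$-module with $b(M)\le c(q)$. Then \eqref{eq:res} is injective, and naturally in $M$
\[
\opH^2(\Gq,M)\cong\opH^2(G,M)\oplus\Hom_G(\g,M).
\]
For every such $q$, this formula fails for some simple $SL_3$-module $M$ with $b(M)=c(q)+1$.
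\end{theorem}

Section~\ref{sec:obs} derives the inequality and the congruence. Section~\ref{sec:classes} constructs classes outside the image of restriction and proves Theorem~\ref{thm:general}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:small}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}.

\section{Obstructions to an isomorphism}\label{sec:obs}

\subsection{The cokernel of restriction}
Lang's map identifies $\ind_{\Gq}^Gk$ with $k[G]$, where $(gf)(x)=f(g^{-1}xF^r(g))$. This module has a filtration with one section $H^0(\mu)\otimes H^0(\mu^*)^{(r)}$ for each dominant $\mu$ \cite[Proposition 2.4]{BNP2}. With $N=k[G]/k$, there is a long exact sequence \cite[\S2.1]{UGA}
\[
\cdots\to\opH^{m-1}(G,M\otimes N)\to\opH^m(G,M)\xrightarrow{\res}\opH^m(\Gq,M)\to\opH^m(G,M\otimes N)\to\cdots.
\]
For dominant weights $\sigma$ and $\mu$, put
\begin{align*}
E^m_\mu(M)&=\opH^m(G,M\otimes H^0(\mu)\otimes H^0(\mu^*)^{(r)})=\Ext^m_B(V(\mu)^{(r)},M\otimes\mu),\\
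E^m(\sigma,\mu)&=E^m_\mu(V(\sigma)^*).
\end{align*}
From now on $\mu$ denotes a \emph{nonzero} dominant weight. Thus $\dim\opH^m(G,M\otimes N)\le\sum_\mu\dim E^m_\mu(M)$.

\begin{lemma}\label{lem:dev}
Suppose $E^m(\sigma',\mu)=0$ for all $m\le1$, all $\mu$, and all dominant $\sigma'\le\sigma$. Put $L=L(\sigma)^*$. Then $E^m_\mu(L)=0$ for $m\le1$, and $E^2_\mu(L)\subseteq E^2(\sigma,\mu)$. In particular \eqref{eq:res} is injective for $L$, with cokernel of dimension at most $\sum_\mu\dim E^2(\sigma,\mu)$.
\end{lemma}

\begin{proof}
The composition factors of $V(\sigma)^*/L$ are modules $L(\sigma')^*$ with $\sigma'<\sigma$. Use induction on $\sigma$ and the long exact sequence.
\end{proof}

For dominant $\tau\neq0$, the matrix coefficients of $L(\tau)^*$ span a submodule $C_\tau\cong L(\tau)\otimes L(\tau^*)^{(r)}$ of $k[G]$. It embeds in the section indexed by $\tau$.

\begin{lemma}\label{lem:survive}
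Suppose $E^1_\mu(M)=0$ for all $\mu\ne\tau$. If $y\in\opH^2(G,M\otimes C_\tau)$ has nonzero image in $E^2_\tau(M)$, then its image in $\opH^2(\Gq,M)$ is not a restriction from $G$.
\end{lemma}

\begin{proof}
Let $N'\subseteq N$ be the term of the filtration whose top section is indexed by $\tau$. Then $y$ is nonzero in $\opH^2(G,M\otimes N')$. This group embeds in $\opH^2(G,M\otimes N)$, because $\opH^1(G,M\otimes N/N')=0$.
\end{proof}

\subsection{The congruence}
For $\chi\in X$, put $e^m_\sigma(\chi)=\Ext^m_B(V(\sigma),\chi)$. Let $P_\alpha\supset B$ be the minimal parabolic subgroup of a simple root $\alpha$, with Levi factor $L_\alpha$ and Weyl modules $V_\alpha(-)$. Call $\chi'-c\alpha$ an \emph{$\alpha$-successor} of $\chi'$ if $c>(\chi',\alpha^\vee)$, and either $c=(\chi',\alpha^\vee)+1$ or $p\mid c$.

\begin{lemma}\label{lem:B}
Let $\sigma$ be dominant.
\begin{enumerate}
\item[(a)] If $\chi$ is dominant, then $e^m_\sigma(\chi)=0$, except that $e^0_\sigma(\sigma)=k$. If $(\chi,\alpha^\vee)=-l<0$, then $e^m_\sigma(\chi)=\Ext_{P_\alpha}^{m-1}(V(\sigma),Z)$, where $Z=V_\alpha(s_\alpha\cdot\chi)$ has the weights $\chi+\alpha,\dots,\chi+(l-1)\alpha$. This group is zero for $l=1$, and equals $e_\sigma^{m-1}(s_\alpha\cdot\chi)$ for $2\le l\le p+1$.
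\item[(b)] If $e^m_\sigma(\chi)\ne0$, then $\sigma-\chi\in\N J$ for a set $J$ of at most $m$ simple roots.
\item[(c)] If $e^1_\sigma(\chi)\ne0$, it is one-dimensional and $\chi$ is a successor of $\sigma$. If $e^2_\sigma(\chi)\ne0$ and $\sigma-\chi$ involves two simple roots, it is one-dimensional and $\chi$ is a $\beta$-successor of an $\alpha$-successor of $\sigma$, with $\alpha\ne\beta$.
\item[(d)] $e^m_\sigma(\sigma-c\alpha)$ is the $(c\alpha-\sigma)$-weight space of $\opH^m(U_{-\alpha},V_\alpha(\sigma)^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \cite[II.4.7, II.4.13, II.5.2]{Jan}, since $Z=R^1\ind_B^{P_\alpha}\chi$ and $Z$ is simple for $2\le l\le p+1$. Extensions of $P_\alpha$-modules may be computed over $B$, so (b) follows by induction on $m$. Let $U'$ be the unipotent radical of $P_\alpha$. Then $\opH^0(U',V(\sigma)^*)=V_\alpha(\sigma)^*$, and the higher cohomology has no weight in $-\sigma+\Z\alpha$. The Lyndon--Hochschild--Serre (LHS) spectral sequence gives (d).

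For (c), choose a simple root $\beta$ with $(\chi,\beta^\vee)=-l<0$, and form $Z$ and $U'$ for $\beta$. Suppose that $Z$ has a primitive vector of weight $\chi'=\chi+c\beta$. The condition $c\le l-1$ says that $c>(\chi',\beta^\vee)$. The raising operator sends the standard basis vector of weight $\chi'$ to $c$ times the next one, so $c=l-1$ or $p\mid c$. Hence $\chi$ is a $\beta$-successor of $\chi'$. This settles degree one, with $\chi'=\sigma$.

In degree two, some weight $\chi'$ of $Z$ has $e^1_\sigma(\chi')\ne0$. By (b), no other element of $\chi+\Z\beta$ has this property. This gives the dimension. Let $K$ be the part of $\opH^1(U',V(\sigma)^*)$ with weights in $-\chi+\Z\beta$. As $\sigma\notin\chi+\Z\beta$, the LHS spectral sequence gives
\[
e^2_\sigma(\chi)=\Hom_{L_\beta}(K^*,Z),\qquad e^1_\sigma(\chi'')=\Hom_{B\cap L_\beta}(K^*,\chi'')\quad(\chi''\in\chi+\Z\beta).
\]
So $K^*$ is generated over $B\cap L_\beta$ in the weight $\chi'$, and $Z$ has a primitive vector of that weight.
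\end{proof}

Filtering $V(\mu)$ by its weights gives
\begin{equation}\label{eq:filter}
\dim E^m(\sigma,\mu)\le\sum_\nu\dim V(\mu)_\nu\cdot\dim e^m_\sigma(\mu-q\nu).
\end{equation}

\begin{corollary}\label{cor:cong}
If $E^m(\sigma,\mu)\ne0$, there are a weight $\nu$ of $V(\mu)$ and a set $J$ of at most $m$ simple roots with $\sigma-\mu+q\nu\in\N J$. In particular $\sigma+(q-1)\mu\in\Z\Phi$, and at most $m$ of its coefficients are not divisible by $q$. If $\mu\in\Z\Phi$, the same holds for $\sigma-\mu$.\qed
\end{corollary}

Given such a $J$ with $|J|\le2$, let $\pi$ be the average over the Weyl group of $J$. It is the orthogonal projection onto $J^\perp$. If $\lambda$ is dominant, then $\pi\lambda$ is dominant and $\lambda-\pi\lambda$ has nonnegative coefficients. Moreover
\begin{equation}\label{eq:pi}
\pi\sigma=\pi\mu-q\,\pi\nu,\qquad d(\nu-\pi\nu)\in\Z J,
\end{equation}
where $d\le3$ is the exponent of the fundamental group of $J$.

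\begin{corollary}\label{cor:shortlong}
Let $q\ge3$, and let $(\Phi,\sigma,\mu)$ be $(B_3,\om_2,\om_1)$, $(C_4,\om_4,\om_2)$ or $(G_2,\om_2,\om_1)$. Then $E^m(\sigma,\mu)=0$ for $m\le2$.
\end{corollary}

\begin{proof}
Here $\mu\in\Z\Phi$ and $\sigma-\mu=\alpha+\beta$, where $\alpha$ is a short simple root and $\beta$ is the long simple root dual to $\sigma$. If $\chi=\mu-q\nu$ contributes to \eqref{eq:filter}, then $\alpha$ and $\beta$ have coefficients congruent to $1$ modulo $q$ in $\sigma-\chi$. By Lemma~\ref{lem:B}(c), $\chi$ is $s_\alpha s_\beta\cdot\sigma$ or $s_\beta s_\alpha\cdot\sigma$. But then the coefficient of $\beta$ is $2$ or $3$.
\end{proof}

\subsection{Weights in the cohomology of $U_r$}
Let $\fu=\operatorname{Lie}U$, and let $\Pi\subseteq\Phi^+$ be the set of weights of $\opH^1(\fu,k)=(\fu/[\fu,\fu])^*$. In simply laced types, and for $p$ odd outside type $G_2$, these are the simple roots. For $C_n$ with $p=2$ they are the simple roots and the long positive roots. If $n\ge2$, this is the only case in which $\ta\in\Pi$. A weight of $\opH^2(\fu,k)$ is a sum of two distinct positive roots.

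For $0\le i<r$ put $\Gamma^1_i=p^i\Pi$, and let $\Gamma^2_i$ consist of
\begin{itemize}
\item the weights $p^i\gamma$, with $\gamma$ a weight of $\opH^2(\fu,k)$;
\item the weights $p^i\beta_1+p^j\beta_2$, with $i<j<r$ and $\beta_1,\beta_2\in\Pi$;
\item if $i\ge1$, the weights $p^i\beta$ with $\beta\in\Phi^+$.
\end{itemize}
For a $B$-module $M$, let $W^m(M)$ be the set of sums $\eta+\gamma$ where, for some $i$, $\eta$ is a weight of $M^{U_i}$ and $\gamma\in\Gamma^m_i$. Here $M^{U_0}=M$.

\begin{lemma}\label{lem:Ur}
The weights of $\opH^1(U_r,M)$ lie in $W^1(M)$. There is a $B$-homomorphism $(\fu^*)^{(r)}\otimes M^{U_r}\to\opH^2(U_r,M)$ whose kernel has weights in $W^1(M)$ and whose cokernel has weights in $W^2(M)$.
\end{lemma}

\begin{proof}
For $r=1$ this follows from Hochschild's exact sequence \cite[I.9.19]{Jan}, valid for all $p$:
\[
0\to\opH^1(U_1,M)\to\opH^1(\fu,M)\to(\fu^*)^{(1)}\otimes M^{U_1}\to\opH^2(U_1,M)\to\opH^2(\fu,M).
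\]
For $r>1$, apply this to $U_r/U_{r-1}$ acting on $M^{U_{r-1}}$, and inflate. In degree two the kernel of inflation is a subquotient of $\opH^1(U_{r-1},M)$. Its cokernel is built from subquotients of $\opH^1(U_r/U_{r-1},\opH^1(U_{r-1},M))$ and $\opH^2(U_{r-1},M)$. In degree one the cokernel embeds in $\opH^1(U_{r-1},M)$. Now use induction on $r$.
\end{proof}

If $\sigma=\sigma'+p^i\sigma''$ with $\sigma'\in X_i(T)$ and $\sigma''$ dominant, then
\begin{equation}\label{eq:inv}
(V(\sigma)^*)^{U_i}\cong(-\sigma')\otimes(V(\sigma'')^*)^{(i)}.
\end{equation}
Indeed, view $V(\sigma)^*$ as sections of a line bundle on $G/B$, and let $s_\sigma$ be the $U$-invariant section. It vanishes along the Schubert divisors to the orders $(\sigma,\alpha^\vee)$. The $U_i$-invariant sections over the open cell are the $f^{p^i}s_\sigma$ with $f\in k[U]$. Such a section is regular on $G/B$ exactly when $fs_{\sigma''}$ is.

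\subsection{The inequality}

\begin{proposition}\label{prop:weights}
Let $q\ge3$, $\sigma\in X_r(T)$ and $m\le2$. Suppose $E^m(\sigma,\mu)\ne0$. Then $m\ge1$ and one of the following holds, where $\eta$ denotes a weight of $(V(\sigma)^*)^{U_i}$.
\begin{enumerate}
\item[(I)] $(q-1)\mu=\eta+\gamma$ with $\gamma\in\Gamma^m_i$.
\item[(II)] $m=2$ and $(q-1)\mu-qc\alpha=\eta+\gamma$ with $\gamma\in\Gamma^1_i$, $\alpha$ simple, and $c>(\mu,\alpha^\vee)$.
\item[(III)] $m=2$, and either $\sigma=\mu=\ta$, or $q=3$ and $\sigma=0$.
\end{enumerate}
If \textup{(I)} and \textup{(II)} fail, then $\dim E^2(\sigma,\mu)\le1$. In cases \textup{(I)} and \textup{(II)} we have $\mu\equiv\sigma\pmod{p^iX}$ and, for some $w\in W$,
\begin{equation}\label{eq:ineq}
(q-1)\mu\le\sigma^*+w\gamma,\qquad (q-1)b(\mu)\le b(\sigma)+3q/p.
\end{equation}
\end{proposition}

\begin{proof}
Put $M=V(\sigma)^*$, and use the LHS spectral sequence
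\[
\Ext^s_{B/B_r}\bigl(V(\mu)^{(r)},(\opH^t(U_r,M)\otimes\mu)^{T_r}\bigr)\Rightarrow E^{s+t}(\sigma,\mu).
\]
A nonzero term requires a weight $q\zeta-\mu$ of $\opH^t(U_r,M)$ with $e^s_\mu(\zeta)\ne0$. If $t=0$, then $\mu=\sigma+q\zeta$ by \eqref{eq:inv}. So $\zeta$ is dominant, whence $\zeta=\mu$, which is impossible. If $s=t=1$, then Lemmas~\ref{lem:B}(c) and \ref{lem:Ur} give (II). If $s=0$, then $\zeta=\mu$.

Suppose (I) and (II) fail. Then $m=2$, and $E^2(\sigma,\mu)$ embeds in $\Hom_B(V(\mu)^{(r)},S\otimes\mu)$, where $S$ is the image of $(\fu^*)^{(r)}\otimes(-\sigma)$ in $\opH^2(U_r,M)$. This space has dimension at most one, and $(q-1)\mu=q\beta-\sigma$ for a positive root $\beta$. Hence $\mu=\sigma+q\mu'$ with $\mu'$ dominant, and $\beta=\sigma+(q-1)\mu'$. Applying $b$ shows that $\mu'=0$ unless $q=3$ and $\sigma=0$.

It remains to exclude $\sigma=\mu=\alpha_0\ne\ta$. In each such type there are a long positive root $\beta$ and a positive root $\beta'$ with $\alpha_0\in\beta+\N\beta'$ and $\beta-\beta'\notin\Phi$. So the $B$-submodule of $\fu^*$ generated in weight $\alpha_0$ has the weight $\beta$. As $\beta$ is not a weight of $V(\alpha_0)$, the weight $q\beta-\alpha_0$ must vanish in $S$, and so lies in $W^1(M)$. Pairing with $\beta^\vee$ gives $2q-1\le1+2q/p$, which is false.

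The congruence follows from \eqref{eq:inv}. For \eqref{eq:ineq}, take $w=1$ in case (I) and apply $s_\alpha$ in case (II). In all cases $b(w\gamma)\le3q/p$.
\end{proof}

\section{Classes outside the image of restriction}\label{sec:classes}

In Sections~\ref{ss:witt} and \ref{ss:restrict}, either $\tau$ is degenerate and $q\ge4$, or $\tau=\ta$ and $q\ge3$. In the second case we assume $p\ge5$ if $\Phi$ is $A_1$ or $C_n$. Put $L=L(\tau)^*$.

\subsection{Witt vectors and central extensions}\label{ss:witt}
Witt vectors of length two define a class $w_G\in\opH^2(G,\g^{(1)})$. Its restriction to a root subgroup $U_\alpha$ is $x\otimes e_\alpha$, where $x\in\opH^2(\mathbb{G}_a,k)$ is the Witt class. The twist $x^{(s)}$ is nonzero on the $r$-th Frobenius kernel of $\mathbb{G}_a$ for $s<r$. Recall also that $\g\cong V(\ta)$.

Suppose we are not in type $A_1$ or $C_n$ with $p=2$. Then $\g$ is perfect, so $\opH^1(G_s,k)=0$ for all $s$. Put $\mathcal{H}=\opH^2(G_1,k)^{(-1)}$. Hochschild's sequence and the LHS spectral sequence give exact sequences
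\begin{gather}
0\to H^0(\ta)\to\mathcal{H}\to\opH^2(\g,k)^{(-1)}\to0,\label{eq:H1}\\
0\to\opH^2(G,M)\to\opH^2(G,M^{(1)})\to(\mathcal{H}\otimes M)^G\to0.\label{eq:H2}
\end{gather}
The second is right exact because $\opH^3(G,M)\to\opH^3(G,M^{(1)})$ is injective: it becomes an isomorphism after composing with the map induced by $k\to\mathrm{St}_1\otimes\mathrm{St}_1$. By van der Kallen's description of the universal central extension of $\g$ \cite[\S\S2--3]{vdK}, the nonzero weights of $\opH^2(\g,k)^{(-1)}$ are exactly the $W$-conjugates of the degenerate weights.

\begin{lemma}\label{lem:xi}
There is a class $\xi\in\opH^2(G,L^{(r)})$ that is nonzero on $G_r$. If $\tau$ is degenerate and $\Phi\ne C_n$, then $\opH^2(G,L^{(1)})\ne0$.
\end{lemma}

\begin{proof}
For $\tau=\ta$, take the image of $w_G^{(r-1)}$ under $\g\to L$. Next let $\Phi=C_n$ and $p=2$, so that $r\ge2$. For $\tau=\om_1$, take the image of $w_G^{(r-2)}$ under $\g\to L(\ta)=L^{(1)}$. For $\tau=\om_2$, let $G\to G'$ be the special isogeny to type $B_n$. It is the Frobenius map on short root subgroups, and it pulls the simple quotient of $\operatorname{Lie}G'$ back to $L^{(1)}$. Take the image of the pullback of $w_{G'}^{(r-2)}$. In these three cases $\xi$ is nonzero on the $r$-th Frobenius kernel of a root subgroup.

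In the remaining cases $\g$ is perfect. Distinct degenerate weights lie in distinct cosets of $\Z\Phi$. So the summand of $\opH^2(\g,k)^{(-1)}$ with weights in $\tau+\Z\Phi$ has only the composition factors $L(\tau)$ and $k$. A simple submodule of it lifts to $\mathcal{H}$ in \eqref{eq:H1}, because $\Ext^1_G(L(\lambda),H^0(\ta))=0$ unless $\lambda>\ta$. Also $\mathcal{H}^G=0$ by \eqref{eq:H2}. Hence $L(\tau)\subseteq\mathcal{H}$, and \eqref{eq:H2} gives a class in $\opH^2(G,L^{(1)})$ that is nonzero on $G_1$. Its $(r-1)$-st twist is nonzero on $G_r$, since $\opH^1(G_{r-1},k)=0$.
\end{proof}

\subsection{Passing to the finite group}\label{ss:restrict}

\begin{proposition}\label{prop:nonrational}
Suppose $E^1_\mu(L)=0$ for all $\mu\ne\tau$. Then the restriction of $\xi$ to $\Gq$, viewed in $\opH^2(\Gq,L)$, is not in the image of $\opH^2(G,L)$.
\end{proposition}

\begin{proof}
Under Frobenius reciprocity, the identification of $L^{(r)}$ with $L$ over $\Gq$ corresponds to the map $L^{(r)}\to L\otimes C_\tau$ that sends $v$ to the function $x\mapsto xv$. By Lemma~\ref{lem:survive}, it suffices to show that $\xi$ survives the maps
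\[
\opH^2(G,L^{(r)})\to\Ext^2_B(V(\tau)^{(r)},k)\to\Ext^2_B(V(\tau)^{(r)},L\otimes\tau)=E^2_\tau(L).
\]
The first is induced by $L^{(r)}\subseteq H^0(\tau^*)^{(r)}$. This inclusion splits over $G_r$, so $\xi$ survives it. The second is injective provided $\Ext^1_B(V(\tau)^{(r)},\bar L\otimes\tau)=0$, where $\bar L=L/L^U$.

We use the spectral sequence from the proof of Proposition~\ref{prop:weights}. Its $(1,0)$ term vanishes, since it requires a weight of $\bar L\otimes\tau$ whose pairing with a simple coroot is at most $-2q$. So it is enough to see that $(q-1)\tau$ is not a weight of $\opH^1(U_r,\bar L)$. Suppose it is, and write $(q-1)\tau=\eta+p^i\beta$ as in Lemma~\ref{lem:Ur}.

Let $i\ge1$. Since $\tau$ is $p$-restricted, $\bar L^{U_i}$ embeds in $\opH^1(U_i,L^U)$. So $\eta=-\tau+p^l\beta'$ with $l<i$ and $\beta'\in\Pi$, and $q\tau=p^l\beta'+p^i\beta$. Then $\beta'\in pX$, which forces $p=2$, $\Phi=C_n$ and $\beta'=2\ve_a$. The coordinates of $\eta$ lie in $[-1,1]$, so $l=0$. But then $\ve_a=\frac q2\tau-2^{i-1}\beta\in\Z\Phi$, which is false.

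So $i=0$, and the weight occurs in $\opH^1(\fu,\bar L)$. From $(q-2)b(\tau)\le b(\beta)$ we get $q=4$, $\Phi=C_n$, $\beta=2\ve_1$ and $\tau=\eta=\ve_1$. A cochain $f$ of weight $3\ve_1$ kills all root vectors except $e_{-\beta}$, and sends $e_{-\beta}$ into the highest weight space. As $[e_{-\alpha_1},e_{-\beta}]=0$, a cocycle satisfies $e_{-\alpha_1}f(e_{-\beta})=0$ in $\bar L$. Thus $f=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{ss:general}
Let $\Gamma$ be a finite set of dominant weights that contains every dominant weight below one of its members. Let $\mathcal{C}(\Gamma)$ be the category of finite-dimensional $G$-modules whose composition factors have highest weights in $\Gamma$.

\begin{lemma}\label{lem:functor}
Let $D$ be a left exact $k$-linear functor from $\mathcal{C}(\Gamma)$ to vector spaces, and let $\tau\in\Gamma$. Suppose $D(H^0(\sigma))=0$ for $\sigma\ne\tau$ and $\dim D(H^0(\tau))\le1$. If $y\in D(V(\tau))$ has nonzero image in $D(L(\tau))$, then $f\mapsto f_*y$ is an isomorphism $\Hom_G(V(\tau),M)\to D(M)$ for all $M$.
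\end{lemma}

\begin{proof}
If $f\ne0$, its image $M'$ maps onto $L(\tau)$, so $f_*y\ne0$ in $D(M')\subseteq D(M)$. Thus the map is injective. Counting dimensions, it is bijective when $M$ has a good filtration. Every object is the kernel of a map between injective objects of $\mathcal{C}(\Gamma)$, and these have good filtrations \cite[II.A]{Jan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\Gamma$ consist of the dominant $\sigma$ with $b(\sigma)\le c(q)$. These weights are $q$-restricted. We claim that (I) and (II) fail for all of them. For $r=1$ this is clear from \eqref{eq:ineq}. Let $r\ge2$. Unless $\gamma$ is $q/p$ times a weight of $\opH^2(\fu,k)$, we have $b(w\gamma)\le2q/p+2q/p^2\le3q/p-3$, which contradicts \eqref{eq:ineq}. In the remaining case (I) holds with $i=r-1$, and \eqref{eq:inv} gives
\[
(q-1)b(\mu)\le b(\sigma)-2b(\sigma')+3q/p\le q-2b(\sigma').
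\]
So $\sigma'=0$ and $b(\mu)=1$. This contradicts $\mu\equiv\sigma\pmod{p^iX}$.

By Lemma~\ref{lem:dev}, $\opH^1(G,M\otimes N)=0$ on $\mathcal{C}(\Gamma)$. Hence \eqref{eq:res} is injective and $D(M)=\opH^2(G,M\otimes N)$ is left exact. By Proposition~\ref{prop:weights}, $D$ vanishes on all $H^0(\sigma)$ except possibly $H^0(\ta)$, where it has dimension at most one. If $\ta\notin\Gamma$, then $D$ and $\Hom_G(\g,-)$ are both zero. Otherwise Proposition~\ref{prop:nonrational} lets us apply Lemma~\ref{lem:functor}, with $y$ the image of the restriction of $w_G^{(r-1)}$ to $\Gq$. So $\Hom_G(\g,M)\to\opH^2(\Gq,M)\to D(M)$ is bijective, and the formula follows.

For sharpness let $G=SL_3$, and write weights in $GL_3$ coordinates. First let $q=p$, $\sigma=(p-4)\om_1$ and $\mu=\om_2$. The weights $\mu-p\nu$ in \eqref{eq:filter} are $p\ve_a-\ve_3$, and only $(0,0,p-1)$ lies below $\sigma=(p-3,1,1)$. Two reflections as in Lemma~\ref{lem:B}(a) carry it to $\sigma$, so $E^2(\sigma,\mu)=k$. Also $E^1(\sigma,\mu')=0$ for all $\mu'$, by applying $b$ to (I). The module $M=V(\sigma)^*$ is simple, as is $H^0(\mu)$. By Lemma~\ref{lem:survive}, $\opH^2(G(\F_p),M)\ne0$, whereas $\opH^2(G,M)=\Hom_G(\g,M)=0$.

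Now let $r\ge2$ and $M=L(\om_1)\otimes L((p-3)\om_2)^{(r-1)}$. Over $\Gq$, its Frobenius twist is $M'=L((p-3)\om_2)\otimes L(\om_1)^{(1)}$. The same calculation, with $(0,0,p)$ and $(p-2,1,1)$, gives $\opH^2(G,M')=k$. As $b(M')=2p-3\le c(q)$, this class survives to $\Gq$. But $\Hom_G(\g,M)=0$, and $\opH^2(G,M)=0$ because $L(\om_1)$ is not in the principal block of $G_1$.
\end{proof}

\section{Weights below a fundamental weight}\label{sec:small}

Throughout this section $n\ge2$ and $q\ge4$. In classical types, $\Lambda$ consists of the fundamental weights and, outside type $A$, the zero weight. In type $F_4$ its nonzero elements and their coefficients are
\begin{equation}\label{eq:F4}
\begin{array}{lll}
\om_4=(1,2,3,2),&\om_1=(2,3,4,2),&\om_3=(2,4,6,3),\\
2\om_4=(2,4,6,4),&\om_1+\om_4=(3,5,7,4),&\om_2=(3,6,8,4).
\end{array}
\end{equation}
In type $E_n$ the coefficients of $\sigma\in\Lambda$ are at most those of $\om_4$. These are $(2,3,4,6,4,2)$, $(4,6,8,12,9,6,3)$ and $(10,15,20,30,24,18,12,6)$ for $n=6,7,8$, and $b$ is the coefficient of $\alpha_2$, $\alpha_1$ and $\alpha_8$ respectively. In type $E_8$ we also need
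\begin{equation}\label{eq:E8}
\begin{array}{ll}
\om_8=(2,3,4,6,5,4,3,2),&\om_1=(4,5,7,10,8,6,4,2),\\
\om_7=(4,6,8,12,10,8,6,3),&\om_2=(5,8,10,15,12,9,6,3).
\end{array}
\end{equation}
All weights in $\Lambda$ are $q$-restricted. For $p=2$, those that are not $p$-restricted are $2\om_4$ in $F_4$; the weights $2\om_1,2\om_7$ in $E_7$; and $2\om_8$, $2\om_1$, $2\om_7$, $3\om_8$, $\om_1+2\om_8$, $2\om_1+\om_8$ in $E_8$. For $p$ odd there is only $3\om_8$ in $E_8$, when $p=3$.

\subsection{The pairs that can contribute}

\begin{proposition}\label{prop:pairs}
Let $0\ne\sigma\in\Lambda$ and $m\le2$, and suppose $E^m(\sigma,\mu)\ne0$. Then one of the following holds.
\begin{enumerate}
\item $\mu=\sigma$, and $\sigma$ is $\ta$ or is degenerate.
\item $\Phi=A_2$, $q=5$ and $\mu=\sigma^*$.
\item $\Phi=C_n$, $p=2$, and $(\sigma,\mu)=(\om_2,2\om_1)$, or $n=3$ and $(\sigma,\mu)=(\om_3,\om_1)$.
\item $\Phi=F_4$, $p=2$ and $\sigma=\mu=2\om_4$.
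\item $\Phi=E_8$, $q=4$, $\sigma=2\om_1+\om_8$ and $\mu=\om_8$.
\end{enumerate}
Moreover $\dim E^2(\ta,\ta)\le1$ if $\ta\in\Lambda$.
\end{proposition}

We apply Proposition~\ref{prop:weights}. Case (III) gives (1). The analysis of (I) and (II) below never produces $\sigma=\mu=\ta$, which proves the last assertion.

Case (II) cannot occur if $i=0$ or if $\sigma$ is $p$-restricted. Indeed, its left side pairs with $\alpha^\vee$ to at most $-2q$. For $i=0$, the right side pairs to at least $-(\sigma,\alpha_0^\vee)-l\ge-7$, where $l$ is the largest bond multiplicity in the Dynkin diagram. If $i\ge1$ and $\sigma$ is $p$-restricted, then $\eta=-\sigma$, and the right side pairs to more than $-4p^i\ge-2q$.

\subsection{The case $i\ge1$}
First let $\sigma$ be $p$-restricted. Then $(q-1)\mu+\sigma=\gamma$ and $b(\gamma)\le3q/2$, so $b(\mu)=1$. Since $\mu\equiv\sigma\pmod{pX}$, we get $\mu=\sigma$ and $q\sigma=\gamma$. If $\gamma=p^i(\beta_1+\beta_2)$ with distinct positive roots $\beta_1,\beta_2$, then $p^{r-i}\le3$. So $i=r-1$ and $\sigma$ is degenerate. Otherwise some root lies in $pX$, so $\Phi=C_n$ and $p=2$. The coordinates of $\gamma$ then have sum at most $2q$, so $\sigma\in\{\om_1,\om_2\}$. Thus (1) holds.

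Now suppose $\sigma$ is not $p$-restricted. The case $\sigma=3\om_8$, $p=3$ contradicts \eqref{eq:ineq}. So $p=2$, $\mu\equiv\sigma\pmod{2X}$ and $3b(\mu)\le b(\sigma)+6$. In type $F_4$ this gives (4). In type $E_7$ it gives $\mu=2\om_7$. But $[\mu]_7=3$, while \eqref{eq:ineq} gives $(q-1)[\mu]_7\le3+q$.

In type $E_8$ the possible pairs $(\sigma,\mu)$ are
\[
(2\om_7,2\om_8),\quad(2\om_7,2\om_1),\quad(3\om_8,\om_8),\quad(\om_1+2\om_8,\om_1),\quad(2\om_1+\om_8,\om_8).
\]
By \eqref{eq:E8}, $(\sigma-\mu)/2$ has at least three odd coefficients for the first four. For the last, it has more than two coefficients not divisible by $4$. Corollary~\ref{cor:cong} leaves only (5).

\subsection{The case $i=0$ outside type $E$}
Here $(q-1)\mu=\eta+\gamma$, where $\eta$ is a weight of $V(\sigma)^*$. Either $\gamma$ is a sum of at most two distinct positive roots, or $\gamma=\beta_1+p^j\beta_2$ with $0<j<r$ and $\beta_1,\beta_2\in\Pi$. Fix $\nu$, $J$ and $\pi$ as in \eqref{eq:pi}.

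In types $B$, $C$, $D$ we use the following remark. Suppose $\mu$ has integer coordinates and $\sigma-\mu$ has coordinates in $[-1,1]$. Then $\pi(\sigma-\mu)$ has coordinates in $[-1,1]$, while those of $q\pi\nu$ lie in $\frac qd\Z$. As $q>d$, we obtain
\begin{equation}\label{eq:span}
\sigma-\mu\in\Q J.
\end{equation}

\emph{Type $C_n$ with $p=2$.} Let $\sigma=\om_t$. If $\mu_a\ne0$, then $\gamma_a\ge(q-1)\mu_a-1\ge2$. When $\gamma$ is a sum of at most two distinct roots, this gives $\mu\in\{\om_1,\om_2\}$. In the other case, recall that an element of $\Pi$ has only one positive coordinate, and note that $\gamma_1\le q+2$. This gives $\mu\in\{\om_1,\om_2,2\om_1\}$. So \eqref{eq:span} holds, and $\sigma-\mu\in\Z\Phi$ by Corollary~\ref{cor:cong}. Thus $\sigma-\mu$ involves at most two simple roots. The solutions are those in (1) and (3), together with $(\om_4,\om_2)$ in $C_4$. Corollary~\ref{cor:shortlong} excludes the last.

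In all other cases $\ta\notin\Pi$, so $b(\gamma)\le\max\{3,1+q/p\}\le q-1$. Hence
\begin{equation}\label{eq:bmu}
b(\mu)\le1+b(\sigma)/3.
\end{equation}
Suppose $b(\sigma)=b(\mu)$. Then $(q-2)b(\mu)\le b(\gamma)$, so $b(\mu)=1$ and $q\le5$. If $q=5$, then $\gamma$ is a weight of $\opH^2(\fu,k)$ with $b(\gamma)=3$. For $p\ge5$ the weights of $\opH^2(\fu,k)$ are the sums $\alpha+s_\alpha\beta$ with $\alpha\ne\beta$ simple \cite[Theorem 4.4]{BNP1}. So $s_\alpha\beta=\ta$, and $\Phi$ is $A_2$ or $C_2$. In type $A_2$, Corollary~\ref{cor:cong} gives (2). In type $C_2$ we have $\gamma=3\ve_1-\ve_2$, so $\mu=\om_1$ and $\sigma=\om_2$. The weights $\sigma+\rho=(3,2)$ and $\mu+\rho=(3,1)$ are not $W$-conjugate modulo $5X$. So $V(\sigma)$ and $H^0(\mu)$ lie in different blocks of $G_1$, and $E^m(\sigma,\mu)=0$. We may therefore assume that
\begin{equation}\label{eq:equal}
b(\sigma)=b(\mu)\quad\Longrightarrow\quad b(\mu)=1\text{ and }q=4.
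\end{equation}
With \eqref{eq:bmu}, this disposes of type $C_n$ for odd $p$.

\emph{Type $A_n$.} Here $q=4$, and $\sigma,\mu$ are fundamental. The vector $\pi(\sigma-\mu)$ pairs with every coroot to a number in $[-1,1]$, so \eqref{eq:pi} gives $\pi\nu=0$. A minuscule weight lies in $\Q J$ only if $n=2$, or if $n=3$, $\mu=\om_2$ and $J=\{\alpha_1,\alpha_3\}$. In the first case $\sigma+3\mu\notin\Z\Phi$. In the second $\sigma=\om_2$, and (1) holds.

\emph{Types $B_n$ $(n\ge3)$ and $D_n$.} By \eqref{eq:bmu}, $\mu$ is $\om_1$ or a spin weight. If $\mu=\om_1$, the first coordinate gives $q-1\le2+q/p$, so $q=4$. Then $\sigma$ has integer coordinates, and \eqref{eq:span} leaves $\sigma=\om_1$, or $\sigma=\om_2$ in $B_3$. The first is (1), and the second is excluded by Corollary~\ref{cor:shortlong}.

If $\mu$ is a spin weight, then no coordinate of $\gamma$ vanishes, so $n\le4$. For $q$ even, Corollary~\ref{cor:cong} gives $\sigma=\mu$, and (1) holds. For $q$ odd it gives $\sigma=\ve_1+\dots+\ve_t$ with $t<n$, and $q-1\le2+b(\gamma)$ forces $q=5$. Summing absolute values of coordinates gives $2n\le t+4$, so $n=3$ and $t=2$. But then $\sigma+4\mu=3\alpha_1+6\alpha_2+8\alpha_3$, contrary to Corollary~\ref{cor:cong}.

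\emph{Type $G_2$.} By \eqref{eq:bmu}, $\mu=\om_1$. If $\sigma=\om_1$, then $q=4$ and (1) holds. Corollary~\ref{cor:shortlong} excludes $\sigma=\om_2$.

\emph{Type $F_4$.} By \eqref{eq:bmu}, $b(\mu)\le2$, so $\mu$ appears in \eqref{eq:F4}, where $b$ is the first coefficient. Two weights in that list with different values of $b$ are congruent modulo $q$ in at most one position. So $b(\sigma)=b(\mu)$ by Corollary~\ref{cor:cong}, and \eqref{eq:equal} gives (1).

\subsection{The case $i=0$ in type $E$}
The argument for \eqref{eq:bmu} also gives $[\mu]_a\le1+[\om_4]_a/3$ whenever $[\ta]_a=1$. Together these bounds show that $\mu$ is fundamental, with $b(\mu)\le3$ in $E_8$ and $b(\mu)\le2$ otherwise. Hence $(\pi\mu,\alpha^\vee)\le1$ for all simple $\alpha$. Put $z=-\pi\nu$, so that $\pi\sigma=\pi\mu+qz$ and $dz\in X$. Then $(z,\alpha^\vee)\ge-1/q>-1/d$, so $z$ is dominant.

Suppose $z\ne0$. If $\Phi=E_6$ and $J$ has type $A_1\times A_1$, then $b(z)<3/4$, so $2z\in\{\om_1,\om_6\}$. Then $\pi\sigma$ has a coefficient of at least $8/3$ at $\alpha_1$ or $\alpha_6$, which is too large. In all other cases the roots orthogonal to $J$ span $J^\perp$. These roots pair integrally with $z$ and with $\pi\mu$, so $b(z)\ge1$ and $b(\pi\mu)\ge1$. Therefore $b(\sigma)\ge1+4b(z)$. This forces $\Phi=E_8$ and $b(z)=1$, so $z$ is one of $\om_8/2$, $\om_1/2$, $\om_7/3$, $\om_2/3$. The coefficients of $z$ outside $J$ are integers, so \eqref{eq:E8} gives $z=\om_1/2$ and $J=\{\alpha_2,\alpha_3\}$. Now $[\mu]_1+2q=[\sigma]_1\le10$ gives $q=4$ and $\mu=\om_8$. Thus $\pi\sigma=2\om_1+\om_8$. Since $(\pi\sigma,\alpha_4^\vee)=0$, we have $\sigma=\pi\sigma$, and (5) holds.

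Suppose $z=0$. Then $\sigma-\mu\in X\cap\Q J=\Z J$. The coefficients of $\mu-\pi\mu$ are less than one, so $\sigma\ge\mu$. Assume $b(\sigma)>b(\mu)$. Let $K$ be the component of the support of $\sigma-\mu$ that contains the simple root not orthogonal to $\ta$. Since $\sigma$ is dominant, the only neighbor of $K$ is the node of $\mu$. With the bound on $b(\mu)$, this leaves $\Phi=E_8$, $K=\{\alpha_8\}$, $\mu=\om_7$ and $b(\sigma)=4$, which violates \eqref{eq:bmu}.

So $b(\sigma)=b(\mu)$. By \eqref{eq:equal}, $q=4$ and $\sigma=\mu=\om_a$ is minuscule. All coefficients of $\gamma\ge3\mu-\mu^*$ are positive, so $\gamma$ is a sum of at most two roots and $[\gamma]_a\le2$. But $[\eta]_a\le[\mu]_a$ gives $[\gamma]_a\ge2[\mu]_a\ge8/3$. This contradiction completes the proof of Proposition~\ref{prop:pairs}.\qed

\subsection{Degree one}

\begin{corollary}\label{cor:one}
Let $\sigma\in\Lambda$. Then $E^1(\sigma,\mu)=0$ unless $\Phi=C_n$, $p=2$ and $\sigma=\mu=\om_1$. In that case its dimension is at most one.
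\end{corollary}

\begin{proof}
If the group is nonzero, then $(q-1)\mu=\eta+p^i\beta$ with $\beta\in\Pi$. For $\sigma=0$ this gives $\beta\in(q-1)X$, which is impossible. Otherwise we are in one of the cases of Proposition~\ref{prop:pairs}. Corollary~\ref{cor:cong} excludes (5).

If $\ta\notin\Pi$, then $b(\sigma)=b(\mu)$ and $(q-2)b(\mu)\le p^i$. So $q=4$, $i=1$ and $b(\sigma)=1$. But then $\eta=-\sigma$, and applying $b$ gives $3\le1$.

Let $\Phi=C_n$ and $p=2$. If $i\ge1$, then $(q-1)\mu+\sigma=2^i\beta$, which forces $\beta=2\ve_1$ and $\sigma=\mu=\om_1$. If $i=0$, then $q=4$ and $\mu=\om_1$. Corollary~\ref{cor:cong} excludes $\sigma=\om_3$ in $C_3$, as $\om_3+3\om_1=4\alpha_1+5\alpha_2+3\alpha_3$. For $\sigma=\mu=\om_1$, only $\nu=\ve_n$ contributes to \eqref{eq:filter}, and Lemma~\ref{lem:B}(c) applies.
\end{proof}

\subsection{A calculation for $E_8$ in characteristic two}
The next lemma will remove case (5).

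\begin{lemma}\label{lem:E8}
If $\Phi=E_8$ and $p=2$, then $\Ext^2_G(L(\om_1),\g^{(1)})=0$.
\end{lemma}

\begin{proof}
Here $\g\cong\g^*$ is simple, and the composition factors of $\rad V(\om_1)$ are among $k$ and $\g$. We have $\opH^1(G,\g^{(1)})=\opH^1(G,\g)=0$. Also $\Ext^1_G(\g,\g^{(1)})=0$ by Lemma~\ref{lem:B}(b), since $\om_8$ has three odd coefficients. By \eqref{eq:E8} and Lemma~\ref{lem:B}(c), the only weight of $\g^{(1)}$ that can contribute to $\Ext^2_G(V(\om_1),\g^{(1)})$ is $\om_1-\alpha_2-\alpha_3$. So this group has dimension at most one. It suffices to find a class in it that is nonzero on $\rad V(\om_1)$.

Let $\mathcal{X}\subset\mathbb{P}(\g)$ be the closed orbit, which is smooth over $\Z$. Put $R=\opH^0(\mathcal{X},\mathcal{O}(2))=H^0(2\om_8)$ and $Y=\opH^0(\mathcal{X},\Omega^1(2))$. In characteristic two there is an exact sequence
\begin{equation}\label{eq:deRham}
0\to\g^{(1)}\to R\xrightarrow{d}Y\to Y/dR\to0.
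\end{equation}
The Wahl map $\Psi\colon\bigwedge^2\g^*\to Y$, given by $x\wedge y\mapsto x\,dy-y\,dx$, is defined over $\Z$. Over $k$ it satisfies $\Psi(x\wedge y)=d(xy)$. Let $I\subset S^2\g^*$ be the space of quadrics vanishing on $\mathcal{X}$. The map $xy\mapsto x\wedge y$ sends $I$ into $\ker\Psi$. Follow it by the Bockstein map, which lifts to $\Z$, applies $\Psi$ and divides by two. This gives a $G$-homomorphism $\delta\colon I\to Y/dR$.

Let $Q=Q_0+\sum_{\beta>0}x_\beta x_{-\beta}\in I$ be the invariant quadratic form, where $Q_0$ is its restriction to $\h=\operatorname{Lie}T$. A root subalgebra $\mathfrak{sl}_2$ contains a conic of $\mathcal{X}$, on which $x_\beta=s^2$ and $x_{-\beta}=-t^2$. On this conic $\delta(Q)$ is represented by $st(s\,dt+t\,ds)$, which is not the differential of a quartic. So $\delta(Q)\ne0$. Now $\opH^1(G,R)=0$, and $Y^G=0$ because zero is not a weight of the fiber of $\Omega^1(2)$. Hence the pullback of \eqref{eq:deRham} to $kQ$ is a nonzero class in $\opH^2(G,\g^{(1)})$.

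The character of $S^2\g^*$ is the sum of the Weyl characters of $2\om_8$, $\om_1$ and $0$, so $I_{\om_1}\ne0$. The weight spaces of $S^2\g^*$ for $2\om_8$ and $\om_7$ are spanned by single monomials, which do not lie in $I$. So there is a nonzero map $\phi\colon V(\om_1)\to I$. We claim that $Q$ is in its image.

Restriction to $\h$ is injective on the zero weight space of $I$, as one sees on the conics above. Identify $\g^*$ with $\g$. A nonzero element of $I_{\om_1}$ involves a monomial $e_\alpha e_\beta$ with $\alpha\perp\beta$. Applying $e_{-\alpha}e_{-\beta}$ and restricting to $\h$ gives a nonzero multiple of $\alpha\beta\in S^2\h^*$. The Weyl group is transitive on orthogonal pairs of roots, so all such products arise from the image of $\phi$. The roots orthogonal to $\alpha$ span the hyperplane $\alpha^\perp\subset\h^*$, which contains $\alpha$. Modulo these products, therefore, $\alpha_a\alpha_{a'}$ vanishes unless $a,a'$ are adjacent, and all edges of the diagram give the same element. So the products span the kernel of the trace $uv\mapsto(u,v)$. The trace of $Q_0$ is $8/2=4$, which is zero in $k$. This proves the claim.

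Pull \eqref{eq:deRham} back along $\delta\phi$. The submodule $K=\phi^{-1}(kQ)$ lies in $\rad V(\om_1)$ and maps onto $kQ$. The kernel of $K\to kQ$ has no extensions with $\g^{(1)}$, by the first paragraph. So the class is nonzero on $K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\sigma=\lambda^*$ and $L=L(\lambda)$. The set $\Lambda$ and the list (a)--(d) are stable under $\lambda\mapsto\lambda^*$. If $\lambda=0$, then $\Phi\ne A_n$, and the Schur multiplier of $\Gq$ has nontrivial $p$-part only for $G_2(4)$, where it has order two \cite[\S6.1]{GLS}. So let $\lambda\ne0$.

If $\Phi=C_n$, $p=2$ and $\lambda=\om_t$ with $t$ odd, then $\opH^2(G,L)=0$, because the center of $G$ acts nontrivially. In all other cases Corollary~\ref{cor:one} and Lemma~\ref{lem:dev} apply. Thus restriction is always injective. Leaving aside the odd $t\ge3$ just mentioned, the cokernel has dimension at most $\sum_\mu\dim E^2(\sigma,\mu)$. So it vanishes unless $\sigma$ appears in Proposition~\ref{prop:pairs}.

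\emph{Cases \textup{(a)} and \textup{(b)}.} The cokernel is nonzero by Proposition~\ref{prop:nonrational}. For $\sigma=\ta$ it has dimension at most one by Proposition~\ref{prop:pairs}. Let $\sigma$ be degenerate, and postpone $(C_n,\om_2)$, $(F_4,\om_4)$, and $(G_2,\om_1)$ with $p=3$. Then only $\mu=\sigma$ occurs, and by \eqref{eq:filter} we must bound the groups $e^2_\sigma(\sigma-q\nu)$.

In types $A$ and $D$, and for the spin weights of $B_3$ and $B_4$, exactly one weight $\nu$ of $V(\sigma)$ is a nonnegative combination of at most two simple roots. It involves two, so Lemma~\ref{lem:B}(c) gives the bound.

For $\om_1$ in types $B_n$, $C_n$ and $G_2$ with $p=2$, the nonzero weights $\nu$ have multiplicity one and are proportional to roots. Suppose $q\nu=c\alpha+c'\beta$ contributes, with $\alpha,\beta$ as in Lemma~\ref{lem:B}(c). Then $c'>-c(\alpha,\beta^\vee)$, so $s_\beta\nu$ has coefficients of both signs, which is impossible. Thus only the unique $\nu$ that is a positive multiple of a simple root $\alpha$ contributes, and $q\nu=2^s\alpha$ for some $s$. The module $V_\alpha(\sigma)^*$ is one-dimensional, or is two-dimensional and free over the first Frobenius kernel of $U_{-\alpha}$. By Lemma~\ref{lem:B}(d), the contribution is a weight space of $\opH^2(\mathbb{G}_a,k)$ or of its Frobenius twist. These have dimension at most one.

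For the postponed cases we use the special isogeny $G\to G'$, which is bijective on $\F_q$-points. Up to a Frobenius twist, it identifies $L$ with a simple $G'$-module $L'$. This is the four-dimensional spin module if $\Phi=C_2$, and the head of $\operatorname{Lie}G'$ otherwise. In both cases $\opH^2(G',L')=0$. For the second, the radical of $\operatorname{Lie}G'$ contains the Weyl module of the highest short root with trivial quotient, so it has a Weyl filtration. By the cases already treated, $\dim\opH^2(\Gq,L)\le1$.

\emph{The group $SL_3(5)$.} Section~\ref{ss:general}, with $p=5$, shows that $E^2(\sigma,\sigma^*)=k$ and that the cokernel is nonzero. So it is one-dimensional.

\emph{Cases \textup{(4)} and \textup{(5)} of Proposition~\ref{prop:pairs}.} In type $F_4$ we have $\dim\opH^2(\Gq,L(\om_4)^{(1)})\le1$ by the above, and $\opH^2(G,L(\om_4)^{(1)})\ne0$ by Lemma~\ref{lem:xi}. So the injective restriction map is bijective. In type $E_8$, the module $L(2\om_1+\om_8)$ is Galois conjugate over $G(\F_4)$ to $L(\om_1+2\om_8)$. The latter weight lies in $\Lambda$ and does not appear in Proposition~\ref{prop:pairs}. Hence
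\[
\dim\opH^2(G(\F_4),L)=\dim\opH^2(G,L(\om_1)\otimes\g^{(1)})=0
\]
by Lemma~\ref{lem:E8}.

\emph{Case \textup{(c)}.} Let $\Phi=C_n$, $p=2$ and $V=L(\om_1)$. The group $\Ext^1_G(V,L(\om_t))$ can be nonzero only for odd $t\ge3$, which is the case that remains. Let $\Gamma$ be the set of $\om_t$ with $t$ odd. On $\mathcal{C}(\Gamma)$ all rational cohomology vanishes, and so does $\opH^0(\Gq,-)$. So $D=\opH^1(\Gq,-)$ is left exact. By Corollary~\ref{cor:one}, $D(H^0(\om_t))=0$ for $t\ge3$ and $\dim D(V)\le1$. It is classical that $D(V)\ne0$ \cite{CPS}. Lemma~\ref{lem:functor} gives, for $L=L(\om_t)$ with $t\ge3$,
\[
\Ext^1_G(V,L)\cong\Hom_G(V,H^0(\om_t)/L)\cong\opH^1(\Gq,H^0(\om_t)/L)\hookrightarrow\opH^2(\Gq,L).
\]
Unless $n=t=3$, Proposition~\ref{prop:pairs} gives $\opH^2(\Gq,H^0(\om_t))=0$, so the last map is bijective. The dimension is at most one because $V(\om_t)$ is multiplicity free \cite{Ada,Fou}. If $n=t=3$, then $H^0(\om_3)/L\cong V$, so $\Ext^1_G(V,L)=k$. The special isogeny identifies $L$ with the spin module of $B_3$, so $\dim\opH^2(\Gq,L)\le1$ by case (b).
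\end{proof}

\section{The field of three elements}\label{sec:three}

\subsection{Proof of Theorem~\ref{thm:three}}
For $p=3$ and classical $\Phi$, each weight of $\opH^2(\fu,k)$ is either $\alpha+s_\alpha\beta$ with $\alpha\ne\beta$ simple, or involves only the last three simple roots \cite[Theorem 4.4]{BNP1}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\sigma\in\Lambda$ and $m\le2$, and suppose $E^m(\sigma,\mu)\ne0$. By Corollary~\ref{cor:cong}, $\sigma=\ve_1+\dots+\ve_t$ for some $t\ge0$. Case (II) of Proposition~\ref{prop:weights} is impossible, because its two sides pair with $\alpha^\vee$ to at most $-6$ and at least $-4$. Suppose (I) holds, so that $2\mu=\eta+\gamma$.

Assume first that $\mu$ has half-integer coordinates. At most two of them differ from $\pm\frac12$, since each such coordinate requires $|\gamma_a|=2$. At most four coordinates of $\sigma-\mu+3\nu\in\N J$ are nonzero. As $n\ge7$, some index $a$ has $\mu_a=\pm\frac12$ and $\sigma_a-\mu_a=-3\nu_a$. The left side is $\pm\frac12$, while the right side has absolute value at least $\frac32$.

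So $\mu$ has integer coordinates. Then $\gamma_1\ge1$ and $\gamma_3\ge-1$, so $\gamma$ is $\alpha_1$, $2\alpha_1+\alpha_2$, or $\alpha_1+\alpha_a$ with $a\ge3$. In each case $\mu=\om_1$. For $a\le5$ we have $[\sigma+2\om_1]_a=\min\{a,t\}+2$. By Corollary~\ref{cor:cong}, $t=1$ or $t=4$.

If $t=1$, then $\Phi=B_n$, since $3\om_1\in\Z\Phi$. Put $V=L(\om_1)=H^0(\om_1)$, so that $E^m(\om_1,\om_1)=\opH^m(G,V\otimes V\otimes V^{(1)})$. The module $V\otimes V$ has a good filtration with sections $H^0(2\om_1)$, $H^0(\om_2)$ and $k$. The first two contribute nothing, by Lemma~\ref{lem:B}(b), since no coefficient of $2\om_1$ or $\om_2$ is divisible by $3$. There are no degenerate weights, so \eqref{eq:H1} and \eqref{eq:H2} give $\opH^m(G,V^{(1)})=0$ for $m\le2$. Hence $t=4$.

Among the weights $\chi=\ve_1-3\nu$, only $\ve_1+3\ve_4$ and $\ve_1+3\ve_5$ satisfy Lemma~\ref{lem:B}(b) for $\sigma=\om_4$ in degrees at most three. Reflections as in Lemma~\ref{lem:B}(a) give
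\begin{gather*}
(1,0,0,3)\mapsto(1,0,2,1)\mapsto(1,1,1,1),\\
(1,0,0,0,3)\mapsto(1,0,0,2,1)\mapsto(1,0,1,1,1).
\end{gather*}
The first weight contributes $k$, in degree two only. The second contributes nothing, since $(1,0,1,1,1)$ pairs with $\alpha_2^\vee$ to $-1$. So $E^1(\om_4,\om_1)=0$ and $E^2(\om_4,\om_1)=k$.

Thus all groups $E^1(\sigma,\mu)$ vanish, and Lemma~\ref{lem:dev} applies. For $\lambda=0$ the Schur multiplier of $G(\F_3)$ is trivial \cite[\S6.1]{GLS}. For $\lambda\ne0$ the cokernel vanishes unless $\lambda\in\{\ta,\om_4\}$, and then it has dimension at most one. For $\ta$ it is nonzero by Proposition~\ref{prop:nonrational}. Finally, $E^1_{\om_1}$ and $E^2_{\om_1}$ vanish on the composition factors of $H^0(\om_4)/L(\om_4)$, so $E^2_{\om_1}(L(\om_4))=k$. As $H^0(\om_1)$ is simple, Lemma~\ref{lem:survive} shows that the cokernel is nonzero for $\om_4$.
\end{proof}

\subsection{Remaining questions}
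The cases left open for $\lambda\in\Lambda$ lie over two fields. Over $\F_3$, since type $A$ is covered by \cite{Bell}, they concern the exceptional groups and types $B$, $C$, $D$ in rank at most six. Over $\F_2$, Corollary~\ref{cor:cong} still holds, but an inequality such as \eqref{eq:ineq} no longer forces $\mu$ to be much smaller than $\sigma$, so a new idea seems to be needed. It would also be of interest to find the optimal bound in the analogue of Theorem~\ref{thm:general} for $p=2,3$, and for each root system separately.

\begin{thebibliography}{CPSvdK}

\bibitem[Ada]{Ada} A.~M. Adamovich, \emph{The submodule lattices of Weyl modules for symplectic groups with fundamental highest weights}, Moscow Univ. Math. Bull. \textbf{41} (1986), 6--9.

\bibitem[And]{And} H.~H. Andersen, \emph{Extensions of modules for algebraic groups}, Amer. J. Math. \textbf{106} (1984), 489--504.

\bibitem[Avr]{Avr} G.~S. Avrunin, \emph{A vanishing theorem for second degree cohomology}, J. Algebra \textbf{53} (1978), 382--388.

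\bibitem[Bel]{Bell} G.~W. Bell, \emph{On the cohomology of the finite special linear groups I, II}, J. Algebra \textbf{54} (1978), 216--259.

\bibitem[BNP1]{BNP1} C.~P. Bendel, D.~K. Nakano and C. Pillen, \emph{Second cohomology groups for Frobenius kernels and related structures}, Adv. Math. \textbf{209} (2007), 162--197.

\bibitem[BNP2]{BNP2} C.~P. Bendel, D.~K. Nakano and C. Pillen, \emph{On the vanishing ranges for the cohomology of finite groups of Lie type}, Int. Math. Res. Not. (2012), 2817--2866.

\bibitem[BNP3]{BNP3} C.~P. Bendel, D.~K. Nakano and C. Pillen, \emph{Extensions for finite Chevalley groups III: rational and generic cohomology}, Adv. Math. \textbf{262} (2014), 484--519.

\bibitem[CPS]{CPS} E. Cline, B. Parshall and L. Scott, \emph{Cohomology of finite groups of Lie type I}, Publ. Math. IH\'ES \textbf{45} (1975), 169--191.

\bibitem[CPSvdK]{CPSvdK} E. Cline, B. Parshall, L. Scott and W. van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. \textbf{39} (1977), 143--163.

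\bibitem[DV]{DV} A. Djament and C. Vespa, \emph{Sur l'homologie des groupes orthogonaux et symplectiques \`a coefficients tordus}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010), 395--459.

\bibitem[Fou]{Fou} S. Foulle, \emph{Characters of the irreducible representations with fundamental highest weight for the symplectic group in characteristic $p$}, arXiv:math/0512312.

\bibitem[GLS]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kle]{Kle} A.~S. Kleshchev, \emph{Cohomology of finite Chevalley groups with coefficients in modules with $1$-dimensional weight spaces}, Comm. Algebra \textbf{22} (1994), 1197--1218.

\bibitem[McN]{McN} G.~J. McNinch, \emph{The second cohomology of small irreducible modules for simple algebraic groups}, Pacific J. Math. \textbf{204} (2002), 459--472.

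\bibitem[PSS]{PSS} B.~J. Parshall, L.~L. Scott and D.~I. Stewart, \emph{Shifted generic cohomology}, Compos. Math. \textbf{149} (2013), 1765--1788.

\bibitem[UGA]{UGA} University of Georgia VIGRE Algebra Group, \emph{Second cohomology for finite groups of Lie type}, J. Algebra \textbf{360} (2012), 21--52; arXiv:1110.0228.

\bibitem[vdK]{vdK} W.~L.~J. van der Kallen, \emph{Infinitesimally central extensions of Chevalley groups}, Lecture Notes in Math. 356, Springer, 1973.

\bibitem[Vas]{Vas} A. Vasiu, \emph{Surjectivity criteria for $p$-adic representations I}, Pacific J. Math. \textbf{209} (2003), 381--398.

\end{thebibliography}

\end{document}
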